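\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\tTL}{\widetilde{\mathrm{TL}}}
\newcommand{\bU}{\bar{U}}
\newcommand{\Umod}{\bar{U}\text{-}\mathrm{mod}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Small Quantum $\fsl_2$ via the Quantum Plane]{Diagrams for Small Quantum $\fsl_2$\\ via the Quantum Plane}
\author{Claude}
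\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Blanchet, De Renzi, and Murakami that an extension of the Temperley--Lieb category admits a full monoidal functor to the representations of small quantum $\fsl_2$ at a root of unity of odd order $r$. The additional generators are read as multiplication by $x^r$ and $y^r$ in the quantum plane, and no tensor power has to be decomposed.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simple reason why intertwiners of the \textit{small quantum group} $\bU = \bU_q \fsl_2$ can be drawn as planar diagrams. Here $r \geqs 3$ is an odd integer, $q = e^{2\pi i/r}$, and the intertwiners in question are those between tensor powers of the two-dimensional module $X$. The Hopf algebra $\bU$ goes back to Lusztig \cite{L90}, and its diagrammatics is of interest for the skein theoretic approach to non-semisimple invariants of 3-manifolds \cite{DM22}.

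The Temperley--Lieb category $\TL$ accounts for only some of these intertwiners. At even roots of unity, additional generators on $2p-1$ strands, where $q = e^{\pi i/p}$, were studied by Gainutdinov, Saleur, and Tipunin \cite{GST14} and by Moore \cite{M17}. At odd roots of unity, Blanchet, De Renzi, and Murakami enlarged $\TL$ to a category $\tTL$ with four new generators, recalled in Section~\ref{S:extended}, and proved the following result \cite[Theorem~1.1]{BDM22}.

\begin{theorem}\label{T:main}
The category $\tTL$ admits a full monoidal linear functor $F_{\tTL}$ to the category $\Umod$ of finite-dimensional $\bU$-modules, which extends the standard functor on $\TL$ sending one strand to $X$.
\end{theorem}

The proof in \cite{BDM22} fixes bases for all indecomposable projective modules, constructs the corresponding non-semisimple Jones--Wenzl idempotents, and computes their images. It then checks the relations of $\tTL$ in coordinates, and matches diagrams with a list of all morphisms between indecomposable summands of tensor powers.

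We replace all of these steps by one observation. The tensor algebra of $X$ modulo cups is the quantum plane $Q$, and in $Q$ two of the new generators become multiplication by the central invariant elements $x^r$ and $y^r$. The relations of $\tTL$ then come down to evaluating maps out of a simple module on a single vector. For fullness, we use that the Steinberg module $Q_{r-1}$ is projective, so that morphisms out of it can be computed modulo cups, by induction on the number of strands. Modulo cups, they are just polynomials in $x^r$ and $y^r$.

The ingredients are classical. The action on the quantum plane is in \cite[Section~VII.3]{K95}, and the projectivity of the Steinberg module is well known. The splitting $Q_{2r-1} = x^r Q_{r-1} \oplus y^r Q_{r-1}$ is a case of Lusztig's tensor product theorem \cite{L89}. It is the splitting that motivates the generators of \cite{BDM22}, and it also underlies the skein identities of Higgins and Tambe \cite{HT25}. We prove what we need of these facts, and we use no lemma of \cite{BDM22}. Apart from basic properties of the quantum plane and of the Kauffman bracket, we quote one textbook formula, the value of an encircling loop, and it serves only to construct Jones--Wenzl idempotents.

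\subsection*{Structure of the paper}

Section~\ref{S:quantum_group} describes the action of $\bU$ on the quantum plane. Section~\ref{S:TL} constructs the Jones--Wenzl idempotents that enter the definition of $\tTL$, and Section~\ref{S:functor} identifies their images with sections of the projection onto $Q$. In Section~\ref{S:extended} we define $F_{\tTL}$ and check the relations. In Section~\ref{S:proof} we prove that it is full.

\section{Small quantum group}\label{S:quantum_group}

In this section we collect the representation theory we need. We write $[k] = (q^k - q^{-k})/(q-q^{-1})$ and $[k]! = [1] \cdots [k]$, so that $[k] = 0$ exactly when $r$ divides $k$. The Hopf algebra $\bU$ has generators $E,F,K$, relations
\begin{gather*}
 E^r = F^r = 0, \qquad K^r = 1, \\
 KE = q^2 EK, \qquad KF = q^{-2} FK, \qquad EF - FE = \frac{K-K^{-1}}{q-q^{-1}},
\end{gather*}
and coproduct
\[
 \Delta(E) = E \otimes K + 1 \otimes E, \quad \Delta(F) = F \otimes 1 + K^{-1} \otimes F, \quad \Delta(K) = K \otimes K.
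\]
The module $X$ has a basis $x,y$ with
\[
 Kx = qx, \quad Ky = q^{-1}y, \quad Ex = 0, \quad Ey = x, \quad Fx = y, \quad Fy = 0.
\]
We have morphisms $c : \C \to X \otimes X$ and $e : X \otimes X \to \C$ given by
\begin{gather*}
 c(1) = q\, x \otimes y - y \otimes x, \\
 e(x \otimes y) = -1, \qquad e(y \otimes x) = q^{-1}, \qquad e(x \otimes x) = e(y \otimes y) = 0.
\end{gather*}
They satisfy $ec = -[2]$ and the zigzag identities $(e \otimes \id_1)(\id_1 \otimes c) = \id_1 = (\id_1 \otimes e)(c \otimes \id_1)$, where $\id_n$ is the identity of $X^{\otimes n}$. For $1 \leqs j \leqs n-1$ we put $c_j = \id_{j-1} \otimes c \otimes \id_{n-j-1} : X^{\otimes n-2} \to X^{\otimes n}$.

The \textit{quantum plane} $Q = \bigoplus_n Q_n$ is the quotient of the tensor algebra of $X$ by the ideal generated by $c(1)$. Thus $yx = qxy$ in $Q$, and the monomials $x^a y^b$ with $a+b = n$ form a basis of $Q_n$ \cite[Section~IV.1]{K95}. We write $\mu$ for the quotient map, in any degree. It is multiplicative, and
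\begin{equation}\label{E:kernel}
 \ker \left( \mu : X^{\otimes n} \to Q_n \right) = \sum_{j=1}^{n-1} \im c_j.
\end{equation}
Hence $Q$ is a $\bU$-module, and both $\mu$ and the product of $Q$ are $\bU$-linear. The coproduct gives $F \cdot x^a = \sum_{j=1}^a q^{1-j} x^{j-1} y x^{a-j} = [a] x^{a-1} y$, and similarly $E \cdot y^b = [b] x y^{b-1}$. Therefore
\begin{equation}\label{E:action}
 \begin{gathered}
 K \cdot x^a y^b = q^{a-b} x^a y^b, \\
 E \cdot x^a y^b = [b] x^{a+1} y^{b-1}, \qquad F \cdot x^a y^b = [a] x^{a-1} y^{b+1}.
 \end{gathered}
\end{equation}
The elements
\[
 z_+ := x^r, \qquad z_- := y^r
\]
are central and $\bU$-invariant, so multiplication by either of them is $\bU$-linear. If $a+b = 2r-1$, then exactly one of $a$ and $b$ is at least $r$. This gives a decomposition of modules
\begin{equation}\label{E:splitting}
 Q_{2r-1} = z_+ Q_{r-1} \oplus z_- Q_{r-1}.
\end{equation}

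\begin{lemma}\label{L:Steinberg}
The following statements hold.
\begin{enumerate}
 \item The module $Q_n$ is simple for $0 \leqs n \leqs r-1$.
 \item Every morphism $Q_{r-1} \to Q_n$ is multiplication by a homogeneous polynomial in $z_+$ and $z_-$.
 \item The module $Q_{r-1}$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $r$ is odd, the monomials of $Q_n$ have distinct $K$-eigenvalues, so a non-zero submodule contains one of them. By \eqref{E:action} it contains all of them.

(2) The image of the generator $x^{r-1}$ is killed by $E$ and has $K$-eigenvalue $q^{-1}$. By \eqref{E:action}, it is a combination of monomials $x^a y^b$ with $b \equiv 0$ and $a \equiv -1$ modulo $r$. So it is $x^{r-1}$ times a homogeneous polynomial in $z_+$ and $z_-$.

(3) The quotient of $\bU$ by the left ideal generated by $E$ and $K - q^{-1}$ is spanned by $1, F, \ldots, F^{r-1}$. It surjects onto the $r$-dimensional module $Q_{r-1}$ by $1 \mapsto x^{r-1}$, so it is isomorphic to it. Morphisms $Q_{r-1} \to M$ thus correspond to vectors $v \in M$ with $Ev = 0$ and $Kv = q^{-1}v$. Let $v$ be such a vector, and let $M' \to M$ be a surjective morphism. As $K$ is diagonalizable, $v$ has a lift $w \in M'$ with $Kw = q^{-1}w$. By \eqref{E:action}, the element $u = ([r-1]!)^{-2} E^{r-1} F^{r-1}$ fixes $x^{r-1}$, and hence it fixes $v$. Then $uw$ is another lift of $v$ with $K$-eigenvalue $q^{-1}$, and it is killed by $E$ because $E^r = 0$.
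\end{proof}

\section{Temperley--Lieb category}\label{S:TL}

In this section we construct the idempotents needed to define $\tTL$. The objects of $\TL$ are the integers $n \geqs 0$. The space $\TL(m,n)$ has a basis of crossingless diagrams with $m$ inputs at the bottom and $n$ outputs at the top, and a closed loop is worth $-[2]$. Crossings are resolved by the Kauffman bracket with $A = q^{(r+1)/2}$, so that $A^2 = q$. We write $\cup_j$ and $\cap_j$ for a cup and a cap in positions $j, j+1$. The diagrams other than $\id_n$ span an ideal $I_n$ of $\TL(n,n)$, and each of them can be written both as $\cup_j t$ and as $t' \cap_k$.

The next lemma is known, see \cite{J83,W87,GW93}, and see \cite{H24} for a general criterion. We include a proof, based on a central element whose use at roots of unity is familiar from \cite{RS14}.

\begin{lemma}\label{L:JW}
If $0 \leqs n \leqs r-1$ or $n = 2r-1$, there is a unique $f_n \in \id_n + I_n$ such that $f_n \cup_j = 0$ and $\cap_j f_n = 0$ for all $j$. It is idempotent, and it is fixed by the reflection exchanging top and bottom.
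\end{lemma}

\begin{proof}
If $f$ and $f'$ are two such elements, then $f = ff' = f'$. So only existence needs proof, and we can assume $n \geqs 2$.

For every $k \geqs 0$, let $L_k \in \TL(k,k)$ be $k$ vertical strands encircled by one loop. Cups and caps slide through the loop, so they intertwine the elements $L_k$. The coefficient of $\id_k$ in $L_k$ is $\lambda_k = -q^{k+1} - q^{-k-1}$. Indeed, for generic $A$ this coefficient is the eigenvalue of $L_k$ on the $k$th Jones--Wenzl idempotent, which is $-A^{2k+2} - A^{-2k-2}$ \cite[Chapter~14]{L97}.

Put $P_k(T) = (T - \lambda_k)(T - \lambda_{k-2}) \cdots$, the last index being $0$ or $1$. We have $P_k(L_k) = 0$ for all $k$. This is clear for $k \leqs 1$. For $k \geqs 2$, induction gives $P_{k-2}(L_k) \cup_j = \cup_j P_{k-2}(L_{k-2}) = 0$, so $P_{k-2}(L_k)$ annihilates $L_k - \lambda_k \in I_k$. It follows that $P_{n-2}(L_n)$ kills all cups and caps, and we can take
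\[
 f_n := P_{n-2}(L_n) / P_{n-2}(\lambda_n)
\]
provided the denominator is not zero. For $0 \leqs k < n$ with $n-k$ even, the factor
\[
 \lambda_n - \lambda_k = (q^{k+1} - q^{n+1})(1 - q^{-n-k-2})
\]
vanishes only if $2r$ divides one of the even numbers $n-k$ and $n+k+2$. The first lies strictly between $0$ and $2r$. So does the second if $n \leqs r-1$, while it lies strictly between $2r$ and $4r$ if $n = 2r-1$.
\end{proof}

By uniqueness, these are the idempotents denoted $f_n$ in \cite{BDM22}. As in that paper, idempotents $s,s'$ of $\TL$ are also regarded as objects, a morphism from $s$ to $s'$ being a morphism $t$ with $s'ts = t$.

\section{Monoidal linear functor}\label{S:functor}

In this section we relate the idempotents $f_n$ to the quantum plane. The identities satisfied by $c$ and $e$ yield a monoidal linear functor $F_{\TL} : \TL \to \Umod$ with $1 \mapsto X$, $\cup \mapsto c$, and $\cap \mapsto e$. It sends an idempotent $s$, viewed as an object, to $\im F_{\TL}(s)$.

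Let $n$ be as in Lemma~\ref{L:JW}, and put $\varphi_n = F_{\TL}(f_n)$. By \eqref{E:kernel}, the map $\varphi_n$ kills $\ker \mu$, and $\id_n - \varphi_n$ takes values in $\ker \mu$. So there is a morphism $\sigma_n : Q_n \to X^{\otimes n}$ with
\begin{equation}\label{E:section}
 \varphi_n = \sigma_n \mu, \qquad \mu \sigma_n = \id_{Q_n}.
\end{equation}
Every cap kills $x^{\otimes n}$ and $y^{\otimes n}$, so $\varphi_n$ fixes these vectors. In other words,
\begin{equation}\label{E:extremal}
 \sigma_n(x^n) = x^{\otimes n}, \qquad \sigma_n(y^n) = y^{\otimes n}.
\end{equation}

\begin{lemma}\label{L:rotation}
For $n = 2r-1$, the following identities hold in $\TL$:
\begin{align}
 (\cap \otimes \id_{n-1})(\id_1 \otimes f_n)(f_n \otimes \id_1) &= -(\id_{n-1} \otimes \cap)(f_n \otimes \id_1), \label{E:rot_cap} \\
 (f_n \otimes \id_1)(\id_1 \otimes f_n)(\cup \otimes \id_{n-1}) &= -(f_n \otimes \id_1)(\id_{n-1} \otimes \cup). \label{E:rot_cup}
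\end{align}
\end{lemma}

\begin{proof}
Every diagram in $\TL(n+1,n-1)$ other than $\id_{n-1} \otimes \cap$ joins two adjacent inputs among the first $n$, and so it annihilates $f_n \otimes \id_1$. Hence the left-hand side of \eqref{E:rot_cap} equals $\kappa (\id_{n-1} \otimes \cap)(f_n \otimes \id_1)$ for some $\kappa \in \C$. To find $\kappa$, apply $F_{\TL}$ and evaluate on $x^{\otimes n} \otimes y$, which is fixed by $\varphi_n \otimes \id_1$. Since $[n] = -1$, equations \eqref{E:action} and \eqref{E:extremal} give
\[
 \varphi_n(x^{\otimes n-1} \otimes y) = \sigma_n(-F \cdot x^n) = -F \cdot x^{\otimes n} = -y \otimes x^{\otimes n-1} - q^{-1} x \otimes F \cdot x^{\otimes n-1}.
\]
We obtain $-e(x \otimes y)\, x^{\otimes n-1} = \kappa\, e(x \otimes y)\, x^{\otimes n-1}$, so $\kappa = -1$. Equation \eqref{E:rot_cup} is the reflection of \eqref{E:rot_cap}.
\end{proof}

\section{Extended Temperley--Lieb category}\label{S:extended}

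In this section we recall the category $\tTL$ and construct the functor. The relations are given by pictures in \cite[Definition~5.1]{BDM22}. We write them as formulas, transcribed from the expressions for their two sides in the proof of \cite[Lemma~5.3]{BDM22}.

\begin{definition}\label{D:extended}
The linear monoidal category $\tTL$ is obtained from $\TL$ by adjoining morphisms $p^\pm : f_{2r-1} \to f_{r-1}$ and $i^\pm : f_{r-1} \to f_{2r-1}$, subject to the following relations for all $0 \leqs m \leqs r-1$ and $\eps, \eps' \in \{+,-\}$:
\begin{align}
 (\id_m \otimes p^{\eps'})(i^\eps \otimes \id_m) &= \delta_{\eps,\eps'} (\id_m \otimes f_{r-1})(f_{r-1} \otimes \id_m), \tag{R1}\label{R1} \\
 (p^{\eps'} \otimes \id_m)(\id_m \otimes i^\eps) &= \delta_{\eps,\eps'} (f_{r-1} \otimes \id_m)(\id_m \otimes f_{r-1}), \tag{R2}\label{R2} \\
 \textstyle\sum_\eps (\id_m \otimes i^\eps)(p^\eps \otimes \id_m) &= (\id_m \otimes f_{2r-1})(f_{2r-1} \otimes \id_m), \tag{R3}\label{R3} \\
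 \textstyle\sum_\eps (i^\eps \otimes \id_m)(\id_m \otimes p^\eps) &= (f_{2r-1} \otimes \id_m)(\id_m \otimes f_{2r-1}), \tag{R4}\label{R4} \\
 (\id_{2r-2} \otimes \cap)(i^\eps \otimes \id_1) &= -(\cap \otimes \id_{2r-2})(\id_1 \otimes i^\eps)(f_{r-1} \otimes \id_1), \tag{R5}\label{R5} \\
 (p^\eps \otimes \id_1)(\id_{2r-2} \otimes \cup) &= -(f_{r-1} \otimes \id_1)(\id_1 \otimes p^\eps)(\cup \otimes \id_{2r-2}). \tag{R6}\label{R6}
\end{align}
\end{definition}

We write $z_\eps$ also for the operator of multiplication by $z_\eps$. Using \eqref{E:splitting}, define morphisms $\partial_\pm : Q_{2r-1} \to Q_{r-1}$ by $w = z_+ \partial_+(w) + z_- \partial_-(w)$, and set
\[
 \iota^\eps := \sigma_{2r-1} z_\eps \mu : X^{\otimes r-1} \to X^{\otimes 2r-1}, \qquad
 \pi^\eps := \sigma_{r-1} \partial_\eps \mu : X^{\otimes 2r-1} \to X^{\otimes r-1}.
\]
By \eqref{E:section}, we have $\iota^\eps = \varphi_{2r-1} \iota^\eps \varphi_{r-1}$ and $\pi^\eps = \varphi_{r-1} \pi^\eps \varphi_{2r-1}$, as well as
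\begin{equation}\label{E:basic}
 \mu \iota^\eps = z_\eps \mu, \qquad \pi^{\eps'} \iota^\eps = \delta_{\eps,\eps'} \varphi_{r-1}, \qquad \iota^+ \pi^+ + \iota^- \pi^- = \varphi_{2r-1}.
\end{equation}
All six relations will follow from the fact that $\iota^\eps$ slides past a Jones--Wenzl idempotent.

\begin{lemma}\label{L:slide}
For $0 \leqs m \leqs r-1$ and $\eps \in \{+,-\}$ we have
\begin{align}
 (\id_m \otimes \varphi_{2r-1})(\iota^\eps \otimes \id_m) &= (\id_m \otimes \iota^\eps)(\varphi_{r-1} \otimes \id_m), \label{E:slide_1} \\
 (\varphi_{2r-1} \otimes \id_m)(\id_m \otimes \iota^\eps) &= (\iota^\eps \otimes \id_m)(\id_m \otimes \varphi_{r-1}). \label{E:slide_2}
\end{align}
\end{lemma}

\begin{proof}
Let $w = x$ if $\eps = +$ and $w = y$ if $\eps = -$, so that $z_\eps = w^r$. Consider the two morphisms
\[
 (\id_m \otimes \mu) \iota^\eps, \ (\id_m \otimes z_\eps \mu) \varphi_{r-1} : X^{\otimes r-1} \to X^{\otimes m} \otimes Q_{2r-1-m}.
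\]
Both factor through the simple quotient $Q_{r-1}$. By \eqref{E:extremal}, both send $w^{\otimes r-1}$ to $w^{\otimes m} \otimes w^{2r-1-m}$. So they are equal. Now multiply the factor in $Q$ on the right by $\mu(v)$, for $v \in X^{\otimes m}$. Since $\mu$ is multiplicative, we get
\[
 (\id_m \otimes \mu)(\iota^\eps \otimes \id_m) = (\id_m \otimes z_\eps \mu)(\varphi_{r-1} \otimes \id_m)
\]
as maps to $X^{\otimes m} \otimes Q_{2r-1}$. Applying $\id_m \otimes \sigma_{2r-1}$ gives \eqref{E:slide_1}. As $z_\eps$ is central, the same argument with left and right exchanged gives \eqref{E:slide_2}.
\end{proof}

\begin{lemma}\label{L:well_defined}
The assignments $i^\eps \mapsto \iota^\eps$ and $p^\eps \mapsto \pi^\eps$ extend $F_{\TL}$ to a monoidal linear functor $F_{\tTL} : \tTL \to \Umod$.
\end{lemma}

\begin{proof}
We check the images of the relations, using \eqref{E:basic} throughout. Composing \eqref{E:slide_1} on the left with $\id_m \otimes \pi^{\eps'}$ gives \eqref{R1}. Composing it on the right with $\pi^\eps \otimes \id_m$ and summing over $\eps$ gives \eqref{R3}. In the same way, \eqref{E:slide_2} gives \eqref{R2} and \eqref{R4}.

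Composing the image of \eqref{E:rot_cap} on the right with $\iota^\eps \otimes \id_1$ gives
\[
 (e \otimes \id_{2r-2})(\id_1 \otimes \varphi_{2r-1})(\iota^\eps \otimes \id_1) = -(\id_{2r-2} \otimes e)(\iota^\eps \otimes \id_1),
\]
which is \eqref{R5}, by \eqref{E:slide_1}. Composing the image of \eqref{E:rot_cup} on the left with $\pi^\eps \otimes \id_1$ gives
\[
 (\pi^\eps \otimes \id_1)(\id_1 \otimes \varphi_{2r-1})(c \otimes \id_{2r-2}) = -(\pi^\eps \otimes \id_1)(\id_{2r-2} \otimes c).
\]
This is \eqref{R6}, because \eqref{R2} implies
\[
 (\pi^\eps \otimes \id_1)(\id_1 \otimes \varphi_{2r-1}) = \sum_{\eps'} (\pi^\eps \otimes \id_1)(\id_1 \otimes \iota^{\eps'} \pi^{\eps'}) = (\varphi_{r-1} \otimes \id_1)(\id_1 \otimes \pi^\eps). \qedhere
\]
\end{proof}

\begin{remark}
Multiplying $\iota^-$ by a non-zero scalar and $\pi^-$ by its inverse affects neither the relations nor the image of the functor. The scalar $[r-1]!$ gives the normalization of \cite{BDM22}.
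\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

In this section we show that $F_{\tTL}$ is full. Call a morphism $X^{\otimes m} \to X^{\otimes n}$ \textit{diagrammatic} if it is the image of an element of $\tTL(m,n)$. We first realize morphisms out of the Steinberg module modulo cups.

\begin{lemma}\label{L:mod_cups}
For every morphism $h : Q_{r-1} \to Q_n$ there is a diagrammatic morphism $d : X^{\otimes r-1} \to X^{\otimes n}$ such that $h = \mu d \sigma_{r-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Steinberg}(2) and linearity, we can assume $h = z_{\eps_k} \cdots z_{\eps_1}$. Since $\mu$ is multiplicative, \eqref{E:basic} gives $\mu(\iota^\eps \otimes \id_\ell) = z_\eps \mu$ for every $\ell \geqs 0$. So we can take
\[
 d = (\iota^{\eps_k} \otimes \id_{(k-1)r}) \cdots (\iota^{\eps_2} \otimes \id_r)\, \iota^{\eps_1},
\]
which is understood to be $\id_{r-1}$ if $k = 0$.
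\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The functor exists by Lemma~\ref{L:well_defined}. We prove that every morphism $\psi : X^{\otimes m} \to X^{\otimes n}$ is diagrammatic, by induction on $N = m+n$.

Bending the last strand with $e$ or $c$ gives mutually inverse bijections between $\Hom_{\bU}(X^{\otimes m},X^{\otimes n})$ and $\Hom_{\bU}(X^{\otimes m+1},X^{\otimes n-1})$, and both preserve diagrammatic morphisms. So we can assume $m = \min \{ N, r-1 \}$. Since $\id_m - f_m \in I_m$, the morphism $\psi - \psi \varphi_m$ is a sum of terms $(\psi c_j) F_{\TL}(t)$, and each $\psi c_j$ is diagrammatic by induction. It remains to treat $\psi \varphi_m = \psi \sigma_m \mu$.

Suppose $N < r-1$, so that $n = 0$. If $m = 0$, then $\psi$ is a scalar. If $m > 0$, then $\psi \sigma_m : Q_m \to \C$ is zero, because $Q_m$ is simple of dimension $m+1$.

Suppose $N \geqs r-1$, so that $m = r-1$. Lemma~\ref{L:mod_cups}, applied to $h = \mu \psi \sigma_{r-1}$, provides a diagrammatic $d$ with $\mu (\psi - d) \sigma_{r-1} = 0$. By \eqref{E:kernel}, the morphism $(\psi - d)\sigma_{r-1}$ takes values in the image of
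\[
 (c_1, \ldots, c_{n-1}) : \bigoplus_{j=1}^{n-1} X^{\otimes n-2} \to X^{\otimes n},
\]
the sum being empty if $n \leqs 1$. As $Q_{r-1}$ is projective, there are morphisms $h_j : Q_{r-1} \to X^{\otimes n-2}$ with $(\psi - d)\sigma_{r-1} = \sum_j c_j h_j$. Composing with $\mu$, we find
\[
 \psi \varphi_{r-1} = d \varphi_{r-1} + \sum_{j=1}^{n-1} c_j (h_j \mu).
\]
Each $h_j \mu : X^{\otimes r-1} \to X^{\otimes n-2}$ is diagrammatic by induction, hence so is $\psi \varphi_{r-1}$. This completes the induction.

Finally, let $s$ and $s'$ be idempotents, viewed as objects. A morphism between their images extends by zero to a morphism between tensor powers of $X$. This extension equals $F_{\tTL}(t)$ for some $t$, and then $s'ts$ is a preimage of the given morphism.
\end{proof}

\begin{thebibliography}{BDM22}

\bibitem[BDM22]{BDM22}
C.~Blanchet, M.~De Renzi, J.~Murakami,
\textit{Diagrammatic Construction of Representations of Small Quantum $\fsl_2$},
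Transform. Groups \textbf{27} (2022), 751--795; arXiv:1910.12427. Statement numbers refer to the arXiv version.

\bibitem[DM22]{DM22}
M.~De Renzi, J.~Murakami,
\textit{Non-Semisimple 3-Manifold Invariants Derived From the Kauffman Bracket},
Quantum Topol. \textbf{13} (2022); arXiv:2007.10831.

\bibitem[GST14]{GST14}
A.~Gainutdinov, H.~Saleur, I.~Tipunin,
\textit{Lattice W-Algebras and Logarithmic CFTs},
J. Phys. A \textbf{47} (2014), 495401.

\bibitem[GW93]{GW93}
F.~Goodman, H.~Wenzl,
\textit{The Temperley--Lieb Algebra at Roots of Unity},
Pacific J. Math. \textbf{161} (1993), 307--334.

\bibitem[H24]{H24}
A.~Hazi,
\textit{Existence and Rotatability of the Two-Colored Jones--Wenzl Projector},
Bull. Lond. Math. Soc. \textbf{56} (2024), 1095--1113.

\bibitem[HT25]{HT25}
V.~Higgins, I.~Tambe,
\textit{Steinberg Skein Identities at Roots of Unity},
arXiv:2509.05502.

\bibitem[J83]{J83}
V.~Jones,
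\textit{Index for Subfactors},
Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[K95]{K95}
C.~Kassel,
\textit{Quantum Groups},
Graduate Texts in Mathematics \textbf{155}, Springer, 1995.

\bibitem[Li97]{L97}
W.~B.~R.~Lickorish,
\textit{An Introduction to Knot Theory},
Graduate Texts in Mathematics \textbf{175}, Springer, 1997.

\bibitem[Lu89]{L89}
G.~Lusztig,
\textit{Modular Representations and Quantum Groups},
Contemp. Math. \textbf{82} (1989), 59--77.

\bibitem[Lu90]{L90}
G.~Lusztig,
\textit{Finite Dimensional Hopf Algebras Arising From Quantized Universal Enveloping Algebras},
J. Amer. Math. Soc. \textbf{3} (1990), 257--296.

\bibitem[M17]{M17}
S.~Moore,
\textit{Non-Semisimple Planar Algebras From the Representation Theory of $\bar{U}_q(\fsl_2)$},
arXiv:1703.00271.

\bibitem[RS14]{RS14}
D.~Ridout, Y.~Saint-Aubin,
\textit{Standard Modules, Induction and the Structure of the Temperley--Lieb Algebra},
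Adv. Theor. Math. Phys. \textbf{18} (2014), 957--1041.

\bibitem[W87]{W87}
H.~Wenzl,
\textit{On Sequences of Projections},
C. R. Math. Rep. Acad. Sci. Canada \textbf{9} (1987), 5--9.

\end{thebibliography}

\end{document}
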